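\documentclass[11pt]{amsart}

\title[Persistent knots from products of squares]
{Persistent knots in subspaces of the 3-sphere from products of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citingtheorem}{}

\newcommand{\Integer}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\begin{abstract}
Koda and Ozawa proved that the exterior of a compact, connected, proper
3-submanifold $M$ of $S^3$ consists of handlebodies exactly when each knot in $M$
is homotopic within $M$ to a trivial knot of $S^3$.
We give a short proof of their theorem.
When some component of the exterior is not a handlebody, we exhibit a knot that no
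homotopy in $M$ can untie. It is the product $x_1^2 x_2^2 \cdots x_g^2$ of loops in $M$
forming a basis of the mod~$2$ first homology of a suitable submanifold containing $M$.
The proof needs only homological duality, Alexander's theorem on 2-spheres in $S^3$,
and an innermost disk argument.
\end{abstract}

\maketitle

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57K10; 57K30
\end{small}

\section*{Introduction}

In \cite{Bin58} Bing recognized the 3-sphere among closed, connected 3-manifolds by the
property that each of its knots is contained in a 3-ball.
Koda and Ozawa \cite{KO16} found a result in the same spirit for submanifolds of $S^3$,
in which the knots lying in a submanifold tell how it is embedded.

Let $M \subsetneq S^3$ be a compact, connected 3-submanifold.
It is called {\it unknotted} when each component of its exterior is a handlebody.
This is a condition on the embedding, for by Fox \cite{Fox48} every such $M$ is
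homeomorphic to an unknotted one.
In the terminology of Letscher \cite{Let12}, a knot in $M$ is {\it transient} when
some homotopy inside $M$ takes it to a knot that is trivial in $S^3$, and
{\it persistent} when none does.
The purpose of this paper is to give a short proof of the following theorem,
which is \cite[Theorem 3.2]{KO16}.

\begin{citingtheorem}[Theorem \ref{thm:main} (Koda--Ozawa)]
A compact, connected $3$-submanifold $M \subsetneq S^3$ is unknotted if and only if
all knots in $M$ are transient.
\end{citingtheorem}

The ``only if'' part is an observation on knot diagrams.
For the ``if'' part, Koda and Ozawa enlarge a knotted $M$ to a submanifold $Y$
whose exterior is boundary-irreducible. They then find a knot in $M$ that meets every
compression disk of $Y$, and continues to do so after any homotopy.
We keep this outline, as well as their argument for the ``only if'' part.
The difficulty lies in the existence of the knot, which occupies the first two sections of
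\cite{KO16}. There one starts with a curve on the boundary of a handlebody
whose complement in the boundary is incompressible.
An extension of a theorem of Lyon \cite{Lyo80} shows that this curve lies in no proper
free factor of the fundamental group.
The curve is then transferred to $Y$ through the characteristic compression body of
Bonahon \cite{Bon83}, by means of cut-systems and an analysis of words in $\pi_1(Y)$.
We know of no other earlier proof. The later work of Eudave-Mu\~noz and Segura-Aguilar
\cite{ES23} concerns the transient number, a knot invariant also introduced in \cite{KO16}.

Here the whole construction is replaced by one computation with cap products
(Lemma \ref{lem:key}).
Our knot is $x_1^2 x_2^2 \cdots x_g^2$, where $x_1, \ldots, x_g$ are any loops forming
a basis of $H_1(Y; \Integer/2)$.
It bounds a singular non-orientable surface with the same mod~$2$ homology as $Y$,
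and duality on that surface prevents the knot from missing a compression disk.
The argument is the same for separating and non-separating disks.
It uses no structure theory of $\pi_1(Y)$, no compression bodies, and not even the
Loop Theorem.

The word $x_1^2 x_2^2 \cdots x_g^2$ is a familiar one in the free group on $x_1, \ldots, x_g$.
Lyndon and Newman \cite{LN73} showed that it is not a product of fewer than $g$ squares.
By work of Zieschang and Turner it is a {\it test word}, or equivalently it lies in no
proper retract; see \cite{Tur96}, and Snopce--Tanushevski \cite{ST15} for the history
and for a treatment through pro-$p$ groups.
Lemma \ref{lem:key} is a homological analogue of this fact. Its proof is a relative
form of the classical argument by which Poincar\'e duality prevents a closed surface
from splitting as a wedge.
Our contribution is to observe that this argument applies directly to every
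submanifold of $S^3$ with connected boundary, whatever its fundamental group.

In Section \ref{sec:test} we study the knots given by products of squares, and in
Section \ref{sec:transient} we deduce the theorem.
Section \ref{sec:remarks} compares these knots with the ones in \cite{KO16}.

\begin{notation}
Spaces and embeddings are piecewise linear.
Homology and cohomology have coefficients in $\Integer/2$, and unlabeled maps between them
are induced by inclusions.
For a compact 3-submanifold $X$ of $S^3$ we put $E(X) = S^3 \setminus \Int X$.
A {\it compression disk} of $X$ is a properly embedded disk in $X$ whose boundary is
essential in $\partial X$.
Knots in $X$ are taken in $\Int X$, and homotopies of knots are free homotopies.
The 3-ball counts as a handlebody.
\end{notation}

\section{Test knots in a subspace of the 3-sphere}
\label{sec:test}

By a {\it region} we mean a compact, connected 3-submanifold of $S^3$ whose boundary is
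non-empty and connected. Its {\it genus} is the genus of its boundary.
The exterior of a region is a region of the same genus.
Alexander's theorem \cite{Ale24} says that a region of genus $0$ is a 3-ball.

We recall Alexander duality (see \cite[Section 3.3]{Hat02}): for non-empty compact polyhedra
$C \subsetneq S^3$ there are isomorphisms
$\tilde{H}_i(S^3 \setminus C) \cong \tilde{H}^{2-i}(C)$, natural with respect to inclusions.
In particular, $H_2(C) = 0$ if and only if $S^3 \setminus C$ is connected.
If a compact 3-submanifold $C \subsetneq S^3$ has $H_2(C) = 0$, then its components are
regions, since a component with disconnected boundary would have a boundary surface
that is non-zero in $H_2(C)$.
For a region $Y$ of genus $g$, we have $\chi(Y) = \chi(\partial Y)/2 = 1-g$, and hence
\begin{equation}
\label{eq:homology}
H_2(Y) = 0, \qquad \dim H_1(Y) = g .
\end{equation}

\begin{lemma}
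\label{lem:cut}
Let $Y$ be a region of genus $g$, and let $Y'$ be obtained by cutting $Y$ along a
compression disk. Then each component $A$ of $Y'$ is a region of genus less than $g$,
and $H_1(A) \to H_1(Y)$ is injective.
\end{lemma}

\begin{proof}
Since $Y$ is $Y'$ with a 1-handle attached, $H_i(Y, Y') = 0$ for $i \geqslant 2$.
Thus $H_1(Y') \to H_1(Y)$ is injective and $H_2(Y') \cong H_2(Y) = 0$, so $A$ is a region.
The surface $\partial Y'$ results from compressing $\partial Y$ along an essential curve,
so each of its components has genus less than $g$.
\end{proof}

Let $Y$ be a region of genus $g \geqslant 1$.
We call a knot in $Y$ a {\it test knot} for $Y$ if it is homotopic in $Y$ to
\[ x_1^2 \, x_2^2 \cdots x_g^2 \]
for some loops $x_1, \ldots, x_g$, with a common base point, whose homology classes
form a basis of $H_1(Y)$.
This property is preserved by homotopies in $Y$.

\begin{lemma}
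\label{lem:key}
Let $K$ be a test knot for $Y$, and let $A$ be a subpolyhedron of $Y$ containing $K$.
If $H_1(A) \to H_1(Y)$ is injective, then it is surjective.
\end{lemma}

\begin{proof}
Identify the sides of a $2g$-gon according to the word $a_1^2 a_2^2 \cdots a_g^2$, and
remove an open disk from the interior of the polygon.
The resulting surface $S$ deformation retracts onto the wedge of the circles $a_i$, and
$\partial S$ is homotopic to $a_1^2 a_2^2 \cdots a_g^2$.
Sending $a_i$ to $x_i$ defines a map $f : S \to Y$ that induces an isomorphism on $H_1$,
and hence on $H^1$.
After a homotopy, $f(\partial S) = K$, so that $f$ is a map of pairs
$(S, \partial S) \to (Y, A)$.

By (\ref{eq:homology}) and the injectivity assumption, the exact sequence of the pair
gives $H_2(Y, A) = 0$.
Thus the fundamental class $[S] \in H_2(S, \partial S)$ satisfies $f_*[S] = 0$.
For every $u \in H^1(Y, A)$, naturality of the cap product yields
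\[ f_* ( [S] \frown f^* u ) = f_*[S] \frown u = 0 \quad \text{in } H_1(Y). \]
Now $f_*$ is injective on $H_1(S)$, and the cap product with $[S]$ is an isomorphism
$H^1(S, \partial S) \to H_1(S)$ by Lefschetz duality \cite[Theorem 3.43]{Hat02}.
Therefore $f^* u = 0$. In the commutative square
\[
\begin{CD}
H^1(Y, A) @>>> H^1(Y) \\
@V{f^* = 0}VV @V{\cong}V{f^*}V \\
H^1(S, \partial S) @>>> H^1(S)
\end{CD}
\]
the top map must then be zero.
By exactness $H^1(Y) \to H^1(A)$ is injective, and dually $H_1(A) \to H_1(Y)$ is surjective.
\end{proof}

\begin{theorem}
\label{thm:test}
Let $Y$ be a region of genus $g \geqslant 1$.
If a test knot for $Y$ is trivial in $S^3$, then $E(Y)$ has a compression disk.
\end{theorem}

\begin{proof}
Let $K$ be such a knot.
Among the disks in $S^3$ bounded by $K$ and transverse to $\partial Y$, choose one,
$\Delta$, that meets $\partial Y$ in the fewest circles.
There is at least one circle, since otherwise $\Delta \subset Y$ and $A = \Delta$
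contradicts Lemma \ref{lem:key}.
Every circle is essential in $\partial Y$.
Otherwise there would be a disk $\delta \subset \partial Y$ with
$\delta \cap \Delta = \partial \delta$, and we could lower the number of circles by replacing
the subdisk of $\Delta$ bounded by $\partial \delta$ with $\delta$, pushed off $\partial Y$.

A circle that is innermost in $\Delta$ therefore bounds a subdisk $D$, disjoint from $K$,
which is a compression disk of $Y$ or of $E(Y)$.
Suppose that $D \subset Y$. Cut $Y$ along $D$, and let $A$ be the component containing $K$.
By Lemma \ref{lem:cut} and (\ref{eq:homology}), the map $H_1(A) \to H_1(Y)$ is injective
and $\dim H_1(A) < \dim H_1(Y)$. This contradicts Lemma \ref{lem:key}.
Hence $D \subset E(Y)$.
\end{proof}

\section{Transient knots and unknotted subspaces}
\label{sec:transient}

\begin{theorem}[Koda--Ozawa \cite{KO16}]
\label{thm:main}
A compact, connected $3$-submanifold $M \subsetneq S^3$ is unknotted if and only if
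all knots in $M$ are transient.
\end{theorem}

\begin{proof}
Assume that $M$ is unknotted, so that $E(M)$ is a regular neighborhood of a graph $\Gamma$.
Given a knot $K$ in $M$, take a diagram of $K \cup \Gamma$.
Switching suitable crossings of $K$ with itself makes the diagram of $K$ descending.
This gives a homotopy in $S^3 \setminus \Gamma$ from $K$ to a trivial knot.
The homotopy misses a thin regular neighborhood of $\Gamma$, and an ambient isotopy
fixing $K$ expands that neighborhood to $E(M)$.
This carries the homotopy into $M$, so $K$ is transient.

Conversely, assume that a component $N$ of $E(M)$ is not a handlebody.
Since $\Int M$ is connected, $H_2(E(M)) = 0$, and so $N$ is a region.
If $N$ has a compression disk, cut along it.
At least one of the pieces is not a handlebody, because $N$ is recovered from them by
attaching a 1-handle. Keep such a piece and repeat.
By Lemma \ref{lem:cut} the process ends with a region $X \subset N$ such that
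\begin{enumerate}
\item
$X$ is not a handlebody and has no compression disk; and
\item
$H_1(X) \to H_1(E(M))$ is injective.
\end{enumerate}
By (1) and Alexander's theorem, the genus $g$ of $X$ is positive.

Put $Y = E(X)$, a region of genus $g$ containing $M$.
By (2) the restriction $H^1(E(M)) \to H^1(X)$ is surjective, and Alexander duality
identifies it with $H_1(\Int M) \to H_1(\Int Y)$.
As $M$ is connected, we can thus choose loops $x_1, \ldots, x_g$ in $\Int M$, with a common
base point, that form a basis of $H_1(Y)$.
By general position, $x_1^2 x_2^2 \cdots x_g^2$ is homotopic in $M$ to a knot $K$.
Every knot homotopic to $K$ in $M$ is a test knot for $Y$.
Since $E(Y) = X$ has no compression disk, Theorem \ref{thm:test} shows that none of
these knots is trivial in $S^3$. Hence $K$ is persistent.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\begin{enumerate}
\item
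Koda and Ozawa say that a knot {\it fills up} $Y$ when every knot homotopic to it in $Y$
has irreducible, boundary-irreducible exterior in $Y$.
The main step of their proof \cite[Theorem 2.4]{KO16} produces such a knot near the
boundary of a region. For a region $Y$ of positive genus, any test knot fills up $Y$.
Indeed, by Lemmas \ref{lem:cut} and \ref{lem:key} a test knot meets every compression disk
of $Y$ and lies in no 3-ball in $Y$, while $Y$ is irreducible by Alexander's theorem.
The torus around the knot is then incompressible as well, because the exterior of the knot
in $Y$ is irreducible and is not a solid torus.
Moreover, $H_1(Y, \partial Y) \cong H^2(Y) = 0$, so the loops $x_i$ can be chosen in a
collar of $\partial Y$.

\vspace{0.5em}

\item
Problem 1 of \cite{KO16} asks for further ways to certify that a knot is persistent.
Theorem \ref{thm:test} supplies one: a knot in $M$ is persistent whenever it is a test knot
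for a region $Y \supset M$ of positive genus whose exterior has no compression disk.
The loops $x_i$ need not generate $\pi_1(Y)$, and each may be changed freely within its
mod~$2$ homology class.
\end{enumerate}

\end{document}
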